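# Lost-Sales Inventory Control Reduces to Forecasting: Optimal Regret Against the Clairvoyant Policy under Switching, Drifting and Seasonal Demand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider lost-sales inventory systems with an arbitrary deterministic lead time, censored observations, and unknown demand distributions that change over time. Regret is measured against the optimal policy of a clairvoyant who knows all present and future distributions and is not restricted to base-stock rules. We show that this control problem reduces to forecasting the part of the demand distribution that lies below the stock on hand. The reduction yields one algorithm that, over $T$ periods, has regret $\tilde O(\sqrt{ST})$ under $S$ stationary segments, $\tilde O(\sqrt T+V^{1/3}T^{2/3})$ under total variation $V$, and $\tilde O(\sqrt{HT})$ under cycles of length $H$. It also handles seasonal patterns that themselves switch or drift. The algorithm knows none of $S$, $V$ and $H$, and has no exploration phases. We prove that these rates are minimax optimal, up to a factor $\log^2T$, for every fixed lead time.

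## 1. Introduction

Many firms replenish stock in two steps. They forecast demand from past sales, and then order as if the forecast were true. When unmet demand is lost, this practice appears unsafe. A low forecast leads to low stock, and low stock hides the demand that would correct the forecast. If demand also changes over time, it seems that the firm must keep testing high stock levels. A lead time makes every such test slow and expensive.

Amiri, Sinclair and Udenio (2026) study this difficulty for demand with $S$ stationary segments. Without a lead time they obtain regret $\tilde O(\sqrt{ST})$. With lost sales and a positive lead time, their bound grows at least as fast as $T^{2/3}$, even if $S$ is known. They ask whether this loss is inherent, whether gradual drift can be handled, and whether the costs actually incurred admit a bound sublinear in an unknown $S$.

There is also a question about the benchmark. Like most of the literature, they compare with the best base-stock policy. Such policies are generally suboptimal under a positive lead time (Karlin and Scarf 1958), so a learner that matches them can still lose a constant amount in every period. We therefore ask two questions.

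- *Can a firm that sees only its sales match the optimal policy when demand switches, drifts or cycles in an unknown way?*
- *What must a forecast get right for the resulting orders to be nearly optimal?*

### 1.1. Contributions

**A Local Certificate of Optimality.** Suppose a firm follows the optimal policy for a forecast. We show that its regret against every policy is controlled by the forecast error *below its own on-hand stock* (Lemma 2). Errors in the censored tail do not enter, even if the competing policy holds far more inventory.

**A Reduction from Control to Forecasting.** Given any finite family of forecasters, our algorithm has regret $\tilde O(\sqrt{T\mathcal C})$. Here $\mathcal C$ adds up the description length, the squared observable error and the total revision of the best forecaster (Theorem 2).

**Minimax Rates for Switches, Drift and Seasonality.** Let $S_H$ count, and let $V_H$ measure, the changes in the demand distribution between periods that are $H$ apart. One instance of the algorithm has regret

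$$
\tilde O\Big(\min_{H}\Big[\sqrt{HT}+\min\big\{\sqrt{S_HT},\;V_H^{1/3}T^{2/3}\big\}\Big]\Big)
$$

for nonparametric demand (Theorem 3). The hidden factor is proportional to the inventory cap and at most linear in the lead time. A matching lower bound holds at every fixed lead time, even with uncensored demand (Theorem 1). Thus censoring and a lead time together do not change the minimax rate. For lost-sales systems, with regret measured in incurred costs, this answers the three questions of Amiri et al. above.

| Reference | Lead time | Benchmark | Non-stationarity | Regret |
|---|---|---|---|---|
| Chen et al. (2025) | newsvendor | optimal | $S,V$ unknown | $\sqrt{ST}$, $V^{1/3}T^{2/3}$ |
| Gong and Simchi-Levi (2024) | $L=0$ | optimal | $H$ known | $H^{7/2}\sqrt T$ |
| Han et al. (2026) | $L=0$, episodic | optimal | $H$ known | $\sqrt{HT}$ |
| Amiri et al. (2026) | $L=0$ | base-stock | $S$ unknown | $\sqrt{ST}$ |
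| Amiri et al. (2026) | $L>0$ | base-stock | $S$ known | $S^{1/3}T^{2/3}$ |
| Amiri et al. (2026) | $L>0$ | base-stock | $S$ unknown | $ST^{2/3}$, $S^{1/2}T^{3/4}$ |
| This paper | any $L$ | optimal | $S,V,H$ unknown | $\sqrt{ST}$, $\sqrt T+V^{1/3}T^{2/3}$, $\sqrt{HT}$ |

*Table 1. Regret under censored, non-stationary demand. Logarithmic factors and system parameters are omitted.*

**Paper Organization.** Section 2 reviews earlier work. Section 3 gives the model and the certificate. Section 4 describes the remaining obstacles and states the lower bound. Section 5 presents the algorithm and its guarantees, and Section 6 concludes. Proofs are in the appendices.

## 2. Related Literature

**Learning with Lost Sales and Lead Times.** For stationary demand, Huh et al. (2009), Zhang et al. (2020) and Agrawal and Jia (2022) compete with base-stock policies. Lyu et al. (2024) compete with capped base-stock policies. Chen et al. (2024) learn constant-order policies, which gives a guarantee against the optimal policy when $L=\Omega(\log T)$. Our analysis uses the $L^\natural$-convexity of the lost-sales dynamic program, due to Zipkin (2008). Our Lipschitz bound plays the role of the bias bound of Agrawal and Jia.

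**Inventory Control with Non-Stationary Demand.** Table 1 lists the closest results. Cheung et al. (2023) treat drifting discrete demand with $L=0$. Hihat et al. (2023) and Pineci and Xu (2026) treat adversarial demand with instantaneous replenishment.

Closest to our certificate is the cost decomposition of Han et al. (2026). For $L=0$, it expresses the suboptimality of a base-stock policy through localized errors in the distribution function. Their online algorithm then biases its stock levels upward so that they cover the optimal ones. Qin et al. (2026) study coverage conditions for offline data. Our certificate holds for every lead time and requires no coverage of the optimal policy.

**Non-Stationary Learning and Forecast Aggregation.** Auer et al. (2019) and Wei and Luo (2021) adapt to unknown change through randomized exploration and restarts. We instead use exponential weights (Vovk 1990) with a switching prior (Herbster and Warmuth 1998). Lemma 4 adapts the standard information inequality for such weights (see Zhang 2006) to blocks of random length. Foster and Rakhlin (2020) reduce contextual bandits to regression. That reduction is similar in spirit to ours, but it needs explicit exploration and has no state.

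## 3. Problem Formulation

**Technical Notation.** We write $[T]=\{1,\dots,T\}$ with $T\ge2$, and $\mathbf 1$ for the all-ones vector. The operations $\wedge$, $\vee$ and $[\cdot]^+$ act coordinatewise. A distribution and its right-continuous distribution function share one symbol. Total variation distance is $d_{\rm TV}$. In formal statements, $O(\cdot)$ hides only absolute constants.

### 3.1. Model Setup

The system starts empty and has lead time $L\ge0$. In period $t$ the firm has leftover stock $I_t$ and orders a real quantity $Q_t\ge0$. Its inventory position $I_t+\sum_{i=0}^LQ_{t-i}$ may not exceed a known cap $U$. The stock on hand is $x_t=I_t+Q_{t-L}$.

Demands $D_t\sim F_t$ are independent and non-negative, with finite means. The firm observes only the sales $Y_t=x_t\wedge D_t$, and carries over $I_{t+1}=x_t-Y_t$. It pays $h>0$ per unit left over and $b>0$ per unit of lost demand. As in Agrawal and Jia (2022), we subtract the policy-independent amount $bD_t$ and work with

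$$C_t=h(x_t-Y_t)-bY_t .$$

**Definition 1 (Regret).** Let $\mathrm{OPT}$ be the infimum of $\mathbb E\sum_tC_t$ over all non-anticipating policies that respect the cap, know $F_1,\dots,F_T$, and observe past demands in full. The regret of an algorithm is $R(T)=\mathbb E\sum_{t=1}^TC_t-\mathrm{OPT}$.

If demand is bounded by $\bar D$, the cap $U=(L+1)\bar D$ does not restrict the clairvoyant. Any part of an order above this level can be postponed without losing a sale.

Call a distribution *$\alpha$-depleting* if it puts mass at least $\alpha$ on $[\alpha U/(L+1),\infty)$.

**Assumption 1.** There is an $\alpha\in(0,1]$, unknown to the firm, such that every $F_t$ is $\alpha$-depleting.

This prevents stock from being stranded by a collapse in demand. It follows from the assumption of Amiri et al. that one unit of demand accumulates within $\nu$ periods in expectation. Indeed, Wald's identity then gives $\mathbb E[D_t\wedge1]\ge1/\nu$, so $\mathbb P(D_t\ge\frac1{2\nu})\ge\frac1{2\nu}$. Our bounds involve the constant

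$$\Lambda=3b+20h(L+1)/\alpha^2 .$$

**Definition 2 (Non-Stationarity Measures).** For $H\in[T]$, let

$$S_H=1+\sum_{t>H}\mathbb 1\{F_t\ne F_{t-H}\},\qquad V_H=\sum_{t>H}d_{\rm TV}(F_t,F_{t-H}).$$

Thus $S=S_1$ is the number of stationary segments and $V=V_1$ is the usual variation. Demand has cycle length $H$ when $V_H=0$.

### 3.2. Structure of Forecast-Based Plans

Fix a cap $u\le U$ and let $\mathcal Y=\{y\in\mathbb R^{L+1}:0\le y_0\le\dots\le y_L\le u\}$. Coordinate $y_i$ is the stock on hand plus everything due within $i$ periods. Ordering moves a state $s\in\mathcal Y$ to a point of

$$\mathcal Y(s)=\{y\in\mathcal Y:\ y_i=s_i\text{ for }i<L,\ y_L\ge s_L\}.$$

Selling $m$ units costs $c(y,m)=h(y_0-m)-bm$ and leads to the state $\mathsf Ay-m\mathbf 1$. Here $\mathsf Ay=(y_1,\dots,y_L,y_L)$, and $\mathsf Ay=y$ if $L=0$.

Given forecast distributions $(G_t)$, set $v_{T+1}=0$ and

$$
W_t(y,d)=\min_{0\le m\le y_0\wedge d}\big\{c(y,m)+v_{t+1}(\mathsf Ay-m\mathbf 1)\big\},\qquad
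v_t(s)=\min_{y\in\mathcal Y(s)}\mathbb E_{D\sim G_t}W_t(y,D). \tag{1}
$$

The *plan* for $(G_t)$ orders according to a minimizer in the second equation. Recursion (1) allows sales to be withheld, which makes the dynamics linear. Part (a) below shows that withholding never helps.

**Lemma 1 (Value Functions).** *Suppose every $G_t$ is $\alpha$-depleting.*

*(a) The first minimum in (1) is attained at $m=y_0\wedge d$.*

*(b) The functions $v_t$ and $W_t(\cdot,d)$ are $\Lambda$-Lipschitz in $\|\cdot\|_\infty$.*

*(c) If $y\le y'$, then $d\mapsto W_t(y',d)-W_t(y,d)$ is continuous, non-increasing, and constant on $[y_0',\infty)$.*

Let $(\mathcal F_t)$ be a filtration in which $D_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$. A *comparison path* starts at $s^*_1=0$. It chooses an $\mathcal F_{t-1}$-measurable $y^*_t\in\mathcal Y(s^*_t)$ and an $\mathcal F_t$-measurable $m^*_t\in[0,y^*_{t,0}\wedge D_t]$, and moves to $s^*_{t+1}=\mathsf Ay^*_t-m^*_t\mathbf 1$.

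**Lemma 2 (Local Certificate).** *Suppose that in each period $t$ the firm follows a plan for $\alpha$-depleting forecasts, selected $\mathcal F_{t-1}$-measurably. Let $M-1$ be the number of times it changes plans, and let $\hat F_t$ be the distribution that the plan in force assigns to period $t$. Put*

$$\Delta_t=\sup_{0\le z\le x_t}|\hat F_t(z)-F_t(z)|.$$

*Then, for every comparison path,*

$$
\mathbb E\sum_{t=1}^T\big(C_t-c(y^*_t,m^*_t)\big)\le2\Lambda U\;\mathbb E\Big[M+2\sum_{t>L}\Delta_t\Big].
$$

The proof moves a small fraction $\theta$ of the way from the firm's path toward the comparison path. By linearity, the mixed path gains a fraction $\theta$ of the comparison path's advantage. It also stays within $\theta U$ of the firm's path, so comparing the two involves only demand up to $x_t+\theta U$. Lemma 1(c) makes the effect of a forecast error proportional to $\theta$ as well, and $\theta$ cancels.

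**Remark 1.** Amiri et al. also study the incurred-cost regret $R_C(T)=\mathbb E\sum_tC_t-\sum_t\min_{\tau\le U}\mu_t(\tau)$, where $\mu_t(\tau)$ is the long-run average cost of base-stock level $\tau$ under $F_t$. We have

$$R_C(T)\le R(T)+S\Lambda U .$$

To see this, let $v$ be the optimal value function of a stationary segment of length $n$. Cutting a long base-stock run into blocks of length $n$ gives $\min_sv(s)\le n\mu_t(\tau)$. Lemma 1(b) gives $\max_sv(s)\le\min_sv(s)+\Lambda U$. Now sum over the segments.

## 4. Challenges in Learning the Optimal Policy

Lemma 2 removes the need to test high stock levels. Three obstacles remain.

**Atoms at the Stock Level.** The error $\Delta_t$ involves $F_t(x_t)$, but sales do not distinguish $D_t=x_t$ from $D_t>x_t$. Besbes and Muharremoglu (2013) show that this distinction matters already for the newsvendor.

**Endogenous Censoring.** The levels $x_t$ depend on earlier forecasts in a complicated way. The forecast must be accurate along whatever sequence of levels results.

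**The Cost of Replanning.** Each change of plan is charged $2\Lambda U$. Plans must change rarely, and the right frequency depends on the unknown amount of non-stationarity.

The following lower bound shows what can be achieved.

**Theorem 1.** *For all $L\ge0$ and $h,b>0$ there are constants $c_*,\alpha,T_0>0$ with the following property. Let $T\ge T_0$, $H,S\in[T]$ and $V\in[0,T]$. For every algorithm there is an instance satisfying Assumption 1, $S_H\le S$ and $V_H\le V$ on which*

$$R(T)\ge c_*U\Big(\sqrt{HT}+\min\big\{\sqrt{ST},\,V^{1/3}T^{2/3}\big\}\Big).$$

*This holds even if the algorithm knows $H,S,V$ and observes demand in full.*

## 5. An Algorithm for Non-Stationary Lost-Sales Systems

**High-Level Algorithm Structure.** The algorithm maintains a weighted average of forecasters. At the start of an *epoch* it freezes this average and plans for it. The epoch ends when the frozen and current forecasts have accumulated one unit of disagreement on observable demand levels.

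**The Virtual System.** Let $K=2^r$ be the smallest power of two with $K\ge4T^2$, and set

$$\Gamma=r+1,\qquad\gamma=U/K,\qquad u=U-2T\gamma .$$

Then $\Gamma=O(\log T)$ and $\Gamma\ge\max\{5,1+\ln T\}$. The algorithm controls a virtual lost-sales system with cap $u$ and rounded demand $\tilde D_t=\gamma\lceil D_t/\gamma\rceil\sim\tilde F_t$. Tildes mark virtual quantities. When the virtual system orders $\tilde Q_t$, the firm orders $\tilde Q_t+\gamma$. This small buffer resolves the first obstacle.

**Lemma 3 (Buffer).** *The real system respects the cap $U$. For $t>L$, its sales reveal whether $\tilde D_t\le\tilde x_t$ and, if so, the value of $\tilde D_t$. Moreover, $R(T)$ exceeds the supremum of the virtual system's expected regret against its comparison paths by at most $(h+b)U$.*

For $t\le L$ both systems have no stock on hand. Hence the firm can track the virtual system throughout.

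**Representing Forecasts.** Consider the grid $\{0,\gamma,\dots,(K-1)\gamma\}$. For each *level* $l=0,\dots,r$, split it into consecutive *cells* of $2^l$ points. For each cell $J$ put $e_t(J)=\mathbb 1\{\tilde D_t\in J\}$ and $p_t(J)=\mathbb Ee_t(J)$.

A cell is *visible* in period $t$ if $t>L$ and $\max J\le\tilde x_t$. By Lemma 3, $e_t(J)$ is observed for every visible cell. For a vector $f$ indexed by cells, define

$$\|f\|^2=\Gamma^{-2}\sum_Jf(J)^2,\qquad\|f\|_t^2=\Gamma^{-2}\sum_{J\text{ visible at }t}f(J)^2 .$$

Note that $\|e_t\|,\|p_t\|\le1$.

A *forecaster* maps the virtual observations made before period $t$ to non-negative vectors $f_{t,t'}$ with $\|f_{t,t'}\|\le1$, one for each $t'\in\{t,\dots,T\}$. Its error and its revision are

$$\mathrm{err}_t=\|f_{t,t}-p_t\|_t,\qquad\mathrm{rev}_t=\max_{t'>t}\|f_{t+1,t'}-f_{t,t'}\|,$$

with $\mathrm{rev}_T=0$. Both are at most $2$.

**Aggregating Forecasts.** We are given finitely many forecasters $f^i$ and a prior probability vector $w_1$. With $\eta=1/8$, the weights and the current forecast are

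$$
w_{t+1}(i)\propto w_t(i)\exp\Big(-\eta\big(\|f^i_{t,t}-e_t\|_t^2+\mathrm{rev}^i_t\big)\Big),\qquad
\bar f_t=\sum_iw_t(i)f^i_{t,t}. \tag{2}
$$

**From Vectors to Distributions.** The grid points up to a grid point $z$ form a disjoint union of at most $\Gamma$ cells, given by binary expansion. Let $\Sigma g(z)$ be the sum of a vector $g$ over these cells. For a frozen forecast $g_t$ and a guess $\hat\alpha$ of $\alpha$, define on the grid

$$
G^0_t(z)=1\wedge\max_{z'\le z}\Sigma g_t(z'),\qquad
G_t(z)=\begin{cases}G^0_t(z)\wedge(1-\hat\alpha)&\text{if }z<\hat\alpha U/(L+1),\\ G^0_t(z)&\text{otherwise.}\end{cases} \tag{3}
$$

Placing the remaining mass at $U$ makes $G_t$ an $\hat\alpha$-depleting distribution.

Let $z_t$ be the largest grid point with $z_t\le\tilde x_t$ and $z_t<\hat\alpha U/(L+1)$. A period $t>L$ is *flagged* if $G^0_t(z_t)>1-\hat\alpha$. Flagged periods are those in which the truncation in (3) alters a visible value. They are used to test the guess.

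> **Algorithm 1 (Forecast-Then-Plan).**
>
> *Inputs:* $T,L,U,h,b$, the forecasters, and the prior $w_1$.
>
> *Initialize:* $\hat\alpha=1$ and a counter at $0$. Period $1$ opens an epoch.
>
> For $t=1,\dots,T$:
>
> 1. If $t$ opens an epoch, freeze $g_{t'}=\sum_iw_t(i)f^i_{t,t'}$ for all $t'\ge t$.
> 2. If $t$ opens an epoch or $\hat\alpha$ has just changed, compute the plan (1) for the distributions $(G_{t'})_{t'\ge t}$ in (3).
> 3. Let $\tilde Q_t$ be the plan's order in the virtual state. Order $\tilde Q_t+\gamma$, observe sales, and update the virtual state and the weights (2).
> 4. If $t$ is flagged, add $2\hat\alpha-\mathbb 1\{\tilde D_t>z_t\}$ to the counter. If the counter exceeds $\Gamma$, halve $\hat\alpha$ and reset the counter to $0$.
> 5. If the sum of $\|g_{t'}-\bar f_{t'}\|_{t'}$ over the periods $t'\le t$ of the current epoch is at least $1$, period $t+1$ opens an epoch.

### 5.1. Arbitrary Forecasters

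**Theorem 2.** *Run Algorithm 1 under Assumption 1, and let*

$$\mathcal C=1+\min_i\Big\{\ln\frac1{w_1(i)}+\mathbb E\sum_{t=1}^T\big((\mathrm{err}^i_t)^2+\mathrm{rev}^i_t\big)\Big\}.$$

*Then $R(T)=O\big(\Lambda U\,(\log T)^{3/2}\sqrt{T\mathcal C}\big)$.*

The theorem places no restriction on how demand changes. For example, a fixed scenario $(F'_t)$ defines a forecaster through its cell probabilities. This forecaster has no revisions and satisfies $\mathrm{err}_t\le d_{\rm TV}(F_t,F'_t)$. If one of $N$ scenarios is correct, the regret is therefore $\tilde O(\sqrt{T(1+\log N)})$. Discretizing gives $\tilde O(\sqrt{kT})$ for any correctly specified model with $k$ bounded parameters that is Lipschitz in total variation. Such a model may include trends and scheduled promotions.

### 5.2. Switching, Drifting and Seasonal Demand

For nonparametric demand, we use forecasters that guess which periods are alike. Let $\mathcal P$ be a partition of $[T]$. Its forecaster sets $f_{t,t'}(J)$ to the average of $e_{t''}(J)$ over those periods $t''<t$ in the class of $t'$ in which $J$ was visible. An empty average is zero. Appendix C.3 verifies that $\|f_{t,t'}\|\le1$.

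For a class $B$, let $1+\omega(B)$ be the mass of the smallest measure that dominates $F_t$ for all $t\in B$. The *spread* $\omega(B)$ is zero when these distributions coincide.

The *seasonal family* has one partition for each $H\in[T]$ and each set of breaks $\mathcal T\subseteq\{H+1,\dots,T\}$. Period $t$ starts a new class if $t\le H$ or $t\in\mathcal T$. Otherwise it joins the class of $t-H$. The prior is

$$w_1(H,\mathcal T)=T^{-1-|\mathcal T|}(1-1/T)^{T-H-|\mathcal T|}.$$

**Theorem 3.** *Let Assumption 1 hold.*

*(a) With any family of partitions and any prior, Algorithm 1 satisfies*

$$
R(T)=O\bigg(\Lambda U\log^2T\,\sqrt{T\min_{\mathcal P}\Big\{|\mathcal P|+\frac{\ln(1/w_1(\mathcal P))}{\ln T}+\sum_{B\in\mathcal P}|B|\,\omega(B)^2\Big\}}\bigg).
$$

*(b) With the seasonal family,*

$$
R(T)=O\Big(\Lambda U\log^2T\,\min_{H\in[T]}\Big[\sqrt{HT}+\min\big\{\sqrt{S_HT},\,V_H^{1/3}T^{2/3}\big\}\Big]\Big).
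$$

By Theorem 1, part (b) is optimal jointly in $H$, $S_H$, $V_H$ and $T$, up to the factor $\log^2T$. With $H=1$, Remark 1 also gives $R_C(T)=O(\Lambda U\sqrt{ST}\log^2T)$ for every lead time and unknown $S$.

**Remark 2 (Computation).** The seasonal family need not be enumerated. For fixed $H$, the loss in period $t$ depends on $\mathcal T$ only through the first period of the class of $t$ and whether that class ends at $t$. The averages therefore follow from a forward recursion on each residue class modulo $H$. Planning requires solving (1), the usual lost-sales dynamic program for known distributions, whose dimension grows with $L$. We make no claim of running time polynomial in $L$.

## 6. Conclusions

A lost-sales system can be run nearly optimally by planning against a stable forecast that is accurate below the stock on hand. This gives the minimax rates for switching, drifting and seasonal demand, against the clairvoyant optimum and at every fixed lead time.

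We have not determined the sharp dependence on $L$ and $\alpha$. The buffer uses divisible order quantities, so integer orders without a lost-sales indicator are not covered. Stochastic lead times also remain open.

## Appendix A. Proofs of Lemmas 1–3

### A.1. Proof of Lemma 1 (Value Functions)

By backward induction and the maximum theorem, the functions in (1) are continuous and the minima are attained.

**Part (a).** We show by backward induction that

$$v_t([s-\epsilon\mathbf 1]^+)\le v_t(s)+b\epsilon\qquad\text{for all }\epsilon\ge0. \tag{4}$$

Let $y\in\mathcal Y(s)$ and $0\le m\le y_0\wedge d$. Put $y'=[y-\epsilon\mathbf 1]^+$, $m'=[m-\epsilon]^+$ and $\epsilon'=[\epsilon-m]^+$. Then $y'\in\mathcal Y([s-\epsilon\mathbf 1]^+)$ and $m'\le y'_0\wedge d$. Checking the cases $m\ge\epsilon$ and $m<\epsilon$ gives

$$\mathsf Ay'-m'\mathbf 1=[\mathsf Ay-m\mathbf 1-\epsilon'\mathbf 1]^+,\qquad c(y',m')\le c(y,m)+b(\epsilon-\epsilon').$$

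The induction hypothesis, applied with $\epsilon'$, yields (4).

Increasing $m$ by $\epsilon$ in (1) lowers $c$ by $(h+b)\epsilon$. By (4), it raises $v_{t+1}$ by at most $b\epsilon$. This proves (a).

**Part (b).** Let $\kappa=4(L+1)/\alpha^2$. We first show that

$$v_t(s')\le v_t(s)+h\kappa\epsilon\qquad\text{whenever }s\le s'\le s+\epsilon\mathbf 1. \tag{5}$$

Run the plan from $s$, with demands drawn from the forecasts, and write $y,m$ for its decisions in a given period. Run a second system from $s'$ on the same demands. It orders up to the position $y_L$ if its own position is lower, and otherwise orders nothing. Let $y'$ be its vector after ordering and let $\delta=y'-y$. It then sells

$$m'=D\wedge\big(m+\min_i\delta_i\big).$$

By induction over periods, $\delta\in[0,\epsilon]^{L+1}$ and $m\le m'\le y'_0$. Hence the second system is feasible in (1), and it pays at most $h\epsilon$ more per period. The gap between the two inventory positions never increases.

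While this gap is positive, the second system orders nothing. From period $t+L$ on, all coordinates of $y'$ are then equal, so $\min_i\delta_i=\delta_L$. In each such period, either the gap closes or the second system sells the whole demand.

Let $N$ be the number of periods, starting with $t+L$, needed for cumulative demand to reach $U$. For this definition, extend the forecasts beyond $T$ by repeating $G_T$. The second system holds at most $U$ units, so the gap has closed after these $N$ periods. After $L$ further periods, $\delta=0$. The costs therefore differ in at most $2L+N$ periods. Since the forecasts are $\alpha$-depleting,

$$\mathbb EN\le\lceil(L+1)/\alpha\rceil/\alpha\le2(L+1)/\alpha^2 .$$

This proves (5).

Now let $\|s-s'\|_\infty\le\epsilon$ and $s''=[s-\epsilon\mathbf 1]^+$. Then $s''\le s'\le s''+2\epsilon\mathbf 1$, so (4) and (5) give $v_t(s')\le v_t(s)+(b+2h\kappa)\epsilon$.

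Finally, let $\|y-y'\|_\infty\le\epsilon$. Under maximal sales, the sales and the leftovers each differ by at most $\epsilon$, and the next states differ by at most $2\epsilon$. By (a), $W_t(\cdot,d)$ has Lipschitz constant at most $h+b+2(b+2h\kappa)\le\Lambda$.

**Part (c).** This is the argument of Zipkin (2008), adapted to the cap. We use the following result of Topkis (1998, Theorem 2.7.6). If a function is submodular on a sublattice of Euclidean space, then its minimum over some of the coordinates, when attained, is submodular in the others. Sets defined by bounds on coordinates and on differences of two coordinates are sublattices.

We claim that $(s,\xi)\mapsto v_t(s-\xi\mathbf 1)$ is submodular on $\{(s,\xi):s-\xi\mathbf 1\in\mathcal Y\}$. Assume this for $t+1$. Substituting $\zeta=\xi+m$ gives

$$
W_t(y-\xi\mathbf 1,d)=\min_{\xi\le\zeta\le y_0,\ \zeta\le\xi+d}\big\{h(y_0-\zeta)-b(\zeta-\xi)+v_{t+1}(\mathsf Ay-\zeta\mathbf 1)\big\}. \tag{6}
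$$

The objective is submodular because $\mathsf A$ commutes with $\wedge$ and $\vee$. For fixed $d$, the constraints define a sublattice. So (6) is submodular in $(y,\xi)$, and so is its expectation over $d$. Setting $y_i=s_i$ for $i<L$ and minimizing over $s_L\le y_L\le u+\xi$ proves the claim for $t$.

Now fix $\xi=0$ in (6) and treat $d$ as a variable. The constraints again define a sublattice, so $W_t$ is submodular in $(y,d)$. This is the asserted monotonicity. By (1), $W_t(y,d)$ does not depend on $d$ once $d\ge y_0$. ∎

### A.2. Proof of Lemma 2 (Local Certificate)

Write $(s_t,y_t,m_t)$ for the firm's path, so that $y_{t,0}=x_t$. Fix $\theta\in(0,1)$ and let

$$(s^\theta_t,y^\theta_t,m^\theta_t)=(1-\theta)(s_t,y_t,m_t)+\theta(s^*_t,y^*_t,m^*_t).$$

The constraints are convex and the dynamics are linear, so this is again a comparison path. Its vectors are within $\theta U$ of the firm's in $\|\cdot\|_\infty$.

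Fix $t$, and let $v_t,W_t,v_{t+1}$ belong to the plan in force in period $t$. Define the $\mathcal F_{t-1}$-measurable function

$$\phi(d)=W_t(y^\theta_t,d)-W_t(y_t,d).$$

In (1), the vector $y_t$ is optimal at $s_t$ and $y^\theta_t$ is feasible at $s^\theta_t$. Hence

$$v_t(s^\theta_t)-v_t(s_t)\le\int\phi\,d\hat F_t. \tag{7}$$

By Lemma 1(a), $m_t$ attains $W_t(y_t,D_t)$. Also, $m^\theta_t$ is feasible for $W_t(y^\theta_t,D_t)$. Since $c$ is linear,

$$\phi(D_t)\le\theta\big(c(y^*_t,m^*_t)-C_t\big)+v_{t+1}(s^\theta_{t+1})-v_{t+1}(s_{t+1}). \tag{8}$$

Let $\bar y=y_t\vee y^\theta_t\in\mathcal Y$ and write

$$\phi(d)=\big[W_t(\bar y,d)-W_t(y_t,d)\big]-\big[W_t(\bar y,d)-W_t(y^\theta_t,d)\big].$$

By Lemma 1(b) and (c), each bracket is continuous, monotone, bounded by $\Lambda\theta U$ in absolute value, and constant for $d\ge x_t+\theta U$. So $\phi$ has total variation at most $4\Lambda\theta U$. Integration by parts gives

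$$
\int\phi\,d(\hat F_t-F_t)=-\int_0^{x_t+\theta U}(\hat F_t-F_t)\,d\phi\le4\Lambda\theta U\,\Delta^\theta_t, \tag{9}
$$

where $\Delta^\theta_t=\sup_{0\le z\le x_t+\theta U}|\hat F_t(z)-F_t(z)|$. For $t\le L$ no path has stock on hand, so $\phi$ is constant and the left side of (9) is zero.

We have $\mathbb E[\phi(D_t)\mid\mathcal F_{t-1}]=\int\phi\,dF_t$. Combining (7)–(9) yields

$$
\begin{aligned}
\theta\,\mathbb E\big[C_t-c(y^*_t,m^*_t)\big]\le{}&\mathbb E\Big[\big(v_{t+1}(s^\theta_{t+1})-v_{t+1}(s_{t+1})\big)-\big(v_t(s^\theta_t)-v_t(s_t)\big)\Big]\\
&+4\Lambda\theta U\,\mathbb 1\{t>L\}\,\mathbb E\Delta^\theta_t .
\end{aligned}
$$

Sum over $t$. On every sample path, the value terms telescope while a plan stays in force. By Lemma 1(b), they leave at most $2\Lambda\theta U$ per plan. Divide by $\theta$ and let $\theta\downarrow0$. Right-continuity gives $\Delta^\theta_t\downarrow\Delta_t$, and bounded convergence finishes the proof. ∎

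### A.3. Proof of Lemma 3 (Buffer)

We have $D_t\le\tilde D_t\le D_t+\gamma$. By induction, $0\le I_t-\tilde I_t\le2\gamma(t-1)$. It follows that $x_t\ge\tilde x_t+\gamma$ for $t>L$, and that $Y_t\ge\tilde Y_t-\gamma$ for all $t$.

The inventory position equals cumulative orders minus cumulative sales. The real position therefore exceeds the virtual one by at most $2\gamma T=U-u$.

Let $t>L$. If $Y_t>\tilde x_t$, then $\tilde D_t>\tilde x_t$. Otherwise $Y_t<x_t$, so $D_t=Y_t$ is observed. This proves the second claim.

The same inequalities give

$$\sum_t(C_t-\tilde C_t)\le2h\gamma T^2+b\gamma T\le hU/2+bU/4 .$$

Take any policy admitted in Definition 1, and multiply its states, orders and sales by $u/U$. Since $D_t\le\tilde D_t$, the result is a comparison path for the virtual system, in the filtration generated by the real demands and the policy's randomization. Each period's cost is at least $-bU$, so the scaling raises the total cost by at most $(2T/K)\,bUT\le bU/2$. ∎

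## Appendix B. Proof of Theorem 1

**Construction.** Partition $[T]$ into $n$ classes, each of size at most $2T/n$. Give the classes independent uniform signs, and let $\xi_t\in\{\pm1\}$ be the sign of the class of $t$.

Put $q=h/(h+b)$ and $\epsilon=c_0\sqrt{n/T}$, where $c_0\le\min\{q,1-q\}/2$ is chosen below. Let $D_t=U$ with probability $q+\epsilon\xi_t$, and $D_t=0$ otherwise. Assumption 1 holds with $\alpha=q/2$. Since $x_t\le U$, every policy satisfies

$$\mathbb EC_t=-(h+b)\,\epsilon\;\mathbb E[\xi_tx_t], \tag{10}$$

where expectations include the signs.

**The Learner.** Flipping one sign changes the law of the demand sequence by relative entropy at most

$$\frac{2T}n\cdot\frac{8\epsilon^2}{q(1-q)}=\frac{16c_0^2}{q(1-q)} .$$

Pinsker's inequality then gives $\mathbb E[\xi_tx_t]\le Uc_0\sqrt{2/(q(1-q))}$.

**The Clairvoyant.** Split time into blocks of $N>L$ periods. In the first period $t$ of each complete block, order $U$ if the system is empty and $\xi_{t+L}=1$. Place no other orders. Given the signs, an order arriving in period $a=t+L$ contributes $U\psi_a$ in expectation to $\sum_{t'}\xi_{t'}x_{t'}$, where

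$$\psi_a=\sum_{k=0}^{T-a}\xi_{a+k}\prod_{i=0}^{k-1}(1-q-\epsilon\xi_{a+i}).$$

We have $|\psi_a|\le2/q$. Replacing each product by $(1-q)^k$ changes $\psi_a$ by at most $\epsilon\sum_kk(1-q/2)^{k-1}=4\epsilon/q^2$. Also, $\mathbb E[\mathbb 1\{\xi_a=1\}\xi_{a+k}]$ is non-negative and equals $1/2$ for $k=0$.

Given the signs, the system is non-empty at the start of a block with probability at most $(1-q/2)^{N-L}$. Each block therefore contributes at least

$$U\Big(\frac12-\frac{4c_0}{q^2}-\frac2q(1-q/2)^{N-L}\Big).$$

Choose $N$ so that the last term in parentheses is at most $1/8$. Then choose $c_0\le q^2/32$ small enough that $c_0\sqrt{2/(q(1-q))}\le1/(16N)$. For $T\ge N$ there are at least $T/(2N)$ complete blocks, each contributing at least $U/4$. By (10), the regret averaged over the signs is at least

$$(h+b)\,\epsilon\,UT\Big(\frac1{8N}-\frac1{16N}\Big)=\frac{(h+b)c_0}{16N}\,U\sqrt{nT}.$$

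Some choice of signs has at least this regret.

**Choice of Partition.** First take the residue classes modulo $H$. Then $n=H$, $S_H=1$ and $V_H=0$, which gives the term $\sqrt{HT}$.

Next, for $V>0$, take $n=\min\{S,\lceil(V^2T)^{1/3}\rceil\}$. List the periods by residue modulo $H$ and then by time, and cut the list into $n$ nearly equal runs. Then $S_H\le n\le S$. Since $c_0\le1/4$,

$$V_H\le2\epsilon(n-1)\le2\sqrt2\,c_0\,(n-1)^{3/2}/\sqrt T\le V .$$

Moreover $\sqrt{nT}\ge\min\{\sqrt{ST},V^{1/3}T^{2/3}\}$. The larger of the two lower bounds is at least half their sum. ∎

## Appendix C. Regret Analysis

### C.1. Auxiliary Results

Visibility in period $t$ is determined before $D_t$ is drawn. The next two lemmas use no other property of the stock levels.

**Lemma 4 (Information over Random Blocks).** *Split $[T]$ into consecutive blocks $B_1,B_2,\dots$ whose last periods are stopping times. Let $a_k$ be the first period of $B_k$, and put*

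$$\chi^i_k=\sum_{t\in B_k}\big((\mathrm{err}^i_t)^2+\mathrm{rev}^i_t\big),\qquad\beta_k=\sum_iw_{a_k}(i)\,(1\wedge\chi^i_k).$$

*Then $\mathbb E\sum_k\beta_k\le18\,\mathcal C$.*

*Proof.* Pad with empty blocks so that there are exactly $T$ of them. Let $\langle\cdot,\cdot\rangle_t$ be the bilinear form of $\|\cdot\|_t$, and define

$$X^i_t=\|f^i_{t,t}-e_t\|_t^2-\|p_t-e_t\|_t^2=(\mathrm{err}^i_t)^2-2\langle f^i_{t,t}-p_t,\,e_t-p_t\rangle_t .$$

Given the past, the last inner product has mean zero and lies in an interval of length $2\,\mathrm{err}^i_t$. Hoeffding's lemma and $8\eta^2=\eta$ give

$$\mathbb E\big[\exp\big(-2\eta X^i_t+\eta(\mathrm{err}^i_t)^2\big)\,\big|\,\mathcal F_{t-1}\big]\le1 .$$

Let $\Pi^i_k$ be the product of these exponentials over $B_k$. By optional stopping, $\mathbb E\sum_iw_{a_k}(i)\Pi^i_k\le1$.

Put $Z_t=\sum_iw_1(i)\exp\big(-\eta\sum_{t'<t}(X^i_{t'}+\mathrm{rev}^i_{t'})\big)$. The term subtracted in $X^i_t$ does not depend on $i$, so $w_t(i)$ is the $i$th summand divided by $Z_t$. By Cauchy–Schwarz,

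$$
\frac{Z_{a_{k+1}}}{Z_{a_k}}\le\sum_iw_{a_k}(i)\sqrt{\Pi^i_k}\,e^{-\eta\chi^i_k/2}\le\Big(\sum_iw_{a_k}(i)\Pi^i_k\Big)^{1/2}\Big(\sum_iw_{a_k}(i)e^{-\eta\chi^i_k}\Big)^{1/2}.
$$

Since $e^{-\chi/8}\le1-(1\wedge\chi)/9$ for $\chi\ge0$, the last sum is at most $e^{-\beta_k/9}$. Take logarithms and expectations, apply Jensen's inequality to the first factor, and sum over $k$. This gives

$$\mathbb E\ln Z_{T+1}\le-\tfrac1{18}\,\mathbb E\sum_k\beta_k .$$

Keeping only the best forecaster in $Z_{T+1}$ and using $\mathbb EX^i_t=\mathbb E(\mathrm{err}^i_t)^2$ gives $\mathbb E\ln Z_{T+1}\ge-\mathcal C$. ∎

From here on, $g_t$ denotes the frozen forecast for period $t$ that is in force in period $t$.

**Lemma 5 (Few Epochs and Accurate Plans).** *The number $M_0$ of epochs satisfies $\mathbb EM_0\le36\sqrt{T\mathcal C}$. Moreover, $\mathbb E\sum_t\|g_t-p_t\|_t\le117\sqrt{T\mathcal C}$.*

*Proof.* First apply Lemma 4 to blocks of length one. By convexity and $\mathrm{err}^i_t\le2$, we have $\|\bar f_t-p_t\|_t^2\le4\beta_t$. Hence

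$$\mathbb E\sum_t\|\bar f_t-p_t\|_t\le\sqrt{72\,T\mathcal C}\le9\sqrt{T\mathcal C}. \tag{11}$$

Now let the blocks be the epochs, with lengths $n_k$. For $t\in B_k$, the triangle inequality over successive revisions gives $\|f^i_{a_k,t}-p_t\|_t\le\mathrm{err}^i_t+\chi^i_k$. The left side is also at most $2$. Treating the cases $\chi^i_k\le1$ and $\chi^i_k>1$ separately, we get

$$\sum_{t\in B_k}\|f^i_{a_k,t}-p_t\|_t\le\sqrt{n_k(1\wedge\chi^i_k)}+2n_k(1\wedge\chi^i_k).$$

Averaging over $i$ with weights $w_{a_k}$ yields

$$\sum_{t\in B_k}\|g_t-p_t\|_t\le\sqrt{n_k\beta_k}+2n_k\beta_k. \tag{12}$$

In every epoch but the last, $\sum_{t\in B_k}\|g_t-\bar f_t\|_t\ge1$. So either $\sum_{t\in B_k}\|\bar f_t-p_t\|_t\ge1/2$, or the left side of (12) is at least $1/2$. The latter forces $\sqrt{n_k\beta_k}\ge1/4$. Therefore

$$M_0\le1+2\sum_t\|\bar f_t-p_t\|_t+4\sum_k\sqrt{n_k\beta_k}.$$

By (11), Cauchy–Schwarz and Lemma 4,

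$$\mathbb EM_0\le1+18\sqrt{T\mathcal C}+4\sqrt{18\,T\mathcal C}\le36\sqrt{T\mathcal C}.$$

Each epoch accumulates disagreement at most $3$, because each term is at most $2$. Thus $\sum_t\|g_t-p_t\|_t\le3M_0+\sum_t\|\bar f_t-p_t\|_t$, and the second claim follows. ∎

### C.2. Proof of Theorem 2

**The Guess Stays Large.** Suppose $\hat\alpha\le\alpha/4$. In a flagged period, Assumption 1 gives $\mathbb P(\tilde D_t>z_t\mid\mathcal F_{t-1})\ge\alpha\ge4\hat\alpha$. The exponential of the counter is then a supermartingale, because

$$e^{2\hat\alpha}\big(1-4\hat\alpha(1-e^{-1})\big)\le1 .$$

By the maximal inequality for non-negative supermartingales, the first guess that is at most $\alpha/4$ is halved with probability at most $e^{-\Gamma}\le1/T$.

We may therefore analyze the variant of the algorithm that never halves such a guess. The two coincide with probability at least $1-1/T$. Passing to the variant changes the regret by at most $(h+b)U$ and changes $\mathcal C$ by at most $6$. In the variant, all forecasts are $(\alpha/8)$-depleting, so Lemma 2 applies with $64\Lambda$ in place of $\Lambda$.

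A guess $2^{-k}$ can be halved only if $2^{1-k}T>\Gamma$. Hence at most $\log_2T+2\le\Gamma$ guesses are used, and the number of plans is $M\le M_0+\Gamma$.

**Error Before Truncation.** For $t>L$, let $\Delta^0_t$ be the maximum of $|G^0_t(z)-\tilde F_t(z)|$ over grid points $z\le\tilde x_t$. For such $z$, all cells in $\Sigma g_t(z)$ are visible, and $\Sigma p_t(z)=\tilde F_t(z)$. Cauchy–Schwarz gives

$$|\Sigma g_t(z)-\tilde F_t(z)|\le\Gamma^{3/2}\|g_t-p_t\|_t .$$

The function $\tilde F_t$ is non-decreasing and at most $1$, so the running maximum and the minimum with $1$ in (3) preserve this bound. Thus

$$\Delta^0_t\le\Gamma^{3/2}\|g_t-p_t\|_t. \tag{13}$$

**Error Caused by Truncation.** Let $\Delta_t$ be the error in Lemma 2 for the virtual system. Both distributions are supported on multiples of $\gamma$, so only grid points matter.

In an unflagged period, truncation changes no value on $[0,\tilde x_t]$. If $\hat\alpha\le\alpha/4$, the true distribution function obeys the bound imposed in (3), so truncation cannot increase the error. Let $\mathcal B$ be the set of remaining periods, namely the flagged ones with $\hat\alpha>\alpha/4$. Writing $\hat\alpha_t$ for the guess in period $t$, we obtain

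$$\Delta_t\le\Delta^0_t+\hat\alpha_t\mathbb 1\{t\in\mathcal B\}.$$

Membership in $\mathcal B$ is determined before $D_t$ is drawn. For $t\in\mathcal B$, the flag gives $\mathbb P(\tilde D_t>z_t\mid\mathcal F_{t-1})\le\hat\alpha_t+\Delta^0_t$. Hence

$$\hat\alpha_t\le\mathbb E\big[2\hat\alpha_t-\mathbb 1\{\tilde D_t>z_t\}\,\big|\,\mathcal F_{t-1}\big]+\Delta^0_t .$$

Under each guess larger than $\alpha/4$, the counter increments sum to at most $\Gamma+2\le2\Gamma$. Therefore

$$\mathbb E\sum_{t>L}\Delta_t\le2\,\mathbb E\sum_{t>L}\Delta^0_t+2\Gamma^2. \tag{14}$$

**Final Regret Bound.** Combining Lemmas 2, 3 and 5 with (13) and (14) gives

$$R(T)=O\Big(\Lambda U\big(\Gamma^{3/2}\sqrt{T\mathcal C}+\Gamma^2\big)\Big).$$

Since $\Gamma=O(\log T)$ and $\mathcal C\ge1$, the second term is absorbed by the first. ∎

### C.3. Proof of Theorem 3

**The Forecasts Have Norm at Most One.** Fix a class, a time and a level. List the earlier periods of the class in which demand fell in a visible cell of this level, from the highest cell to the lowest. Whenever a cell is visible, so are all lower cells of its level. The cell of the $k$th listed period was therefore visible at least $k$ times, and that period contributes at most $1/k$ to its average.

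So the entries of one level sum to at most $1+\ln T\le\Gamma$. They lie in $[0,1]$ and there are $\Gamma$ levels. Hence $\|f_{t,t'}\|\le1$.

**Revisions.** Fix a class $B$ and write $\omega=\omega(B)$. Let $\bar p(J)$ be the mass that the dominating measure gives to demands that round into $J$. For every $t\in B$ we have $\bar p\ge p_t$, and on each level

$$\sum_J\bar p(J)\le1+\omega,\qquad\sum_J\big(\bar p(J)-p_t(J)\big)\le\omega. \tag{15}$$

For a cell $J$, let $o_1,o_2,\dots$ be its observed indicators within $B$. Let $\bar o_n$ be the mean of the first $n$ of them, with $\bar o_0=0$. Define the total movement

$$\mathrm{Mov}=\sum_J\sum_n|\bar o_n-\bar o_{n-1}|=\sum_J\sum_n|o_n-\bar o_{n-1}|/n .$$

The upward moves of one cell total at most $\sum_no_n/n$. Its downward moves total no more than its upward moves, since the mean starts at zero and stays non-negative. Each observation has conditional mean at most $\bar p(J)$, and its index $n$ is known beforehand. By (15),

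$$\mathbb E\,\mathrm{Mov}\le2(1+\ln T)\sum_J\bar p(J)\le2\Gamma^2(1+\omega).$$

A period in $B$ changes only the averages of $B$. Hence $\sum_{t\in B}\mathrm{rev}_t\le\mathrm{Mov}/\Gamma$.

**Errors.** The updating formula for the sample variance gives, for each cell,

$$\sum_n(o_n-\bar o_{n-1})^2=\min_x\sum_n(o_n-x)^2+\sum_n\frac{(o_n-\bar o_{n-1})^2}n .$$

Taking $x=\bar p(J)$ and summing over cells yields

$$\sum_{t\in B}\|f_{t,t}-e_t\|_t^2\le\sum_{t\in B}\|\bar p-e_t\|_t^2+\mathrm{Mov}/\Gamma^2 .$$

Take expectations and subtract $\mathbb E\sum_{t\in B}\|p_t-e_t\|_t^2$ from both sides. By (15), $\|\bar p-p_t\|\le\omega$. We obtain

$$\mathbb E\sum_{t\in B}\mathrm{err}_t^2\le|B|\omega^2+2(1+\omega).$$

Adding the revisions and using $1+\omega\le2+|B|\omega^2$ gives

$$\mathbb E\sum_{t\in B}\big(\mathrm{err}_t^2+\mathrm{rev}_t\big)\le8\Gamma\big(1+|B|\omega^2\big).$$

Summing over classes and applying Theorem 2 proves (a).

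**The Seasonal Family.** The partition $(H,\mathcal T)$ has $H+|\mathcal T|$ classes, and $\ln(1/w_1(H,\mathcal T))\le(1+|\mathcal T|)\ln T+1$. If all its spreads are at most $\omega$, the minimum in (a) is

$$O\big(H+|\mathcal T|+T\omega^2\big). \tag{16}$$

First take $\mathcal T=\{t>H:F_t\ne F_{t-H}\}$. All spreads vanish, so (16) is $O(H+S_H)$. This also settles the case $V_H=0$, in which $S_H=1$.

If $V_H>0$, put $\omega=(V_H/T)^{1/3}$. Along each residue class modulo $H$, accumulate the distances $d_{\rm TV}(F_t,F_{t-H})$. Whenever the step into period $t$ takes the running sum above $\omega$, add $t$ to $\mathcal T$ and reset the sum to zero. Then $|\mathcal T|\le V_H/\omega$.

Within a class, every distribution is dominated by the first one plus the positive parts of the successive differences. This measure has mass at most $1+\omega$, so all spreads are at most $\omega$. Hence (16) is $O(H+V_H^{2/3}T^{1/3})$.

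Substituting the two bounds into (a) and minimizing over $H$ proves (b). ∎
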